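\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{Im}

\title{Bethe locus of the $\mathcal N=4$ index and Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the elliptic Bethe equations of the superconformal index of $\mathcal N=4$ Yang--Mills theory with gauge group $SU(N)$. For every $N$ and generic parameters we describe all solutions with distinct, non-resonant roots. Each component of the solution set is parametrised by an open subset of a Jacobian, and the components of each dimension are counted by MacMahon's generalised divisor sums. This proves, for generic parameters, the conjecture of Ardehali, Hong and Liu on continuous families of solutions. It also shows that the Hong--Liu solutions are the only isolated solutions with trivial twist. Near the trigonometric limit the components are labelled by partitions, which can be read from the spectrum of a Lax matrix.
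\end{abstract}

\maketitle

\section{Introduction}

A basic open problem in the Bethe ansatz approach to the superconformal index is to find all solutions of the Bethe equations. For $\mathcal N=4$ Yang--Mills theory with gauge group $SU(N)$ these equations are
\begin{equation}\label{BAE}
R_i:=\prod_{j\ne i}S(x_i-x_j)=\omega,\quad i=1,\dots,N,\qquad
S(x)=\prod_{a=1}^3\frac{\theta(x+\Delta_a)}{\theta(x-\Delta_a)}.
\end{equation}
Here $\theta$ is the odd theta function of the elliptic curve $E=\C/(\Z+\tau\Z)$, and $\Delta_1+\Delta_2+\Delta_3=0$. The unknowns are the points $x_i\in E$ and the constant $\omega$, which we call the {\it twist}. It comes from the Lagrange multiplier fixing the centre of mass.

The system \eqref{BAE} appeared in the study of the topologically twisted index \cite{HNZ,HL}. Closset, Kim and Willett \cite{CKW} and Benini and Milan \cite{BM1} wrote the superconformal index as a sum over its solutions. This formula was used in \cite{BM2} to derive the entropy of supersymmetric black holes in $AdS_5$.

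Hong and Liu \cite{HL} found that every subgroup of $E$ of order $N$ is a solution with $\omega=1$. There are $\sigma(N)=\sum_{d|N}d$ such subgroups. Ardehali, Hong and Liu \cite{AHL} then discovered other solutions, including continuous families for $N\ge3$. Already for $N=3$ the Hong--Liu solutions alone do not reproduce the index \cite{BR,GHLP}.

It was proposed in \cite{AHL} that the solutions should correspond to the vacua of the $\mathcal N=1^*$ theory \cite{DW,Dorey}, the Hong--Liu solutions being the massive vacua. In particular, it was conjectured there that
\begin{center}
{\it for $N\ge (d+1)(d+2)/2$ there are $d$-dimensional families of solutions}
\end{center}
modulo common translations. An analogous correspondence for $\mathcal N=2$ elliptic models is studied in the recent papers \cite{AGMZ,ISG}. To our knowledge, no description of the solutions of \eqref{BAE} for general $N$ has been available.

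In this paper we give such a description for all $N$ and all twists, when $(E,\Delta_1,\Delta_2)$ is generic (see Theorem \ref{t-1} below). The conjecture and its converse follow (Corollary \ref{c-12}).

Our starting point is the idea used by Felder and Veselov \cite{FV} for the harmonic locus. They write its equations, after Perelomov \cite{Per}, as matrix relations $[M,L^\pm]=\pm L^\pm$. These say that conjugation by $e^{tM}$ rescales $L^\pm$, so the locus is a fixed point set in a moduli space of matrices. The points are then labelled by partitions, which are recovered from a spectrum. We show that \eqref{BAE} is the multiplicative relation $M^{-1}LM=\omega L$. The solutions become the fixed points of an automorphism of the Picard variety of the spectral curve of $L$.

The matrices $L,M$ and the underlying linear problem come from the discrete-time Ruijsenaars--Schneider system of Nijhoff, Ragnisco and Kuznetsov \cite{NRK}, and from the work of Krichever, Lipan, Wiegmann and Zabrodin \cite{KLWZ}. The relation between equations of this shape and trisecants of Kummer varieties is due to Krichever \cite{Kr}. Our spectral curves are difference analogues of the tangential covers of Treibich and Verdier \cite{TV}. The main new steps are the classification of these curves and the reduction of every twist to the trivial one.

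\section{The Bethe locus and partitions}

We call a configuration $\{x_1,\dots,x_N\}\subset E$ {\it admissible} if $x_i-x_j\notin\{0,\pm\Delta_1,\pm\Delta_2,\pm\Delta_3\}$ for $i\ne j$. This means that the roots are distinct and that no factor in \eqref{BAE} is zero or infinite. The {\it Bethe locus} $\cB_N(\omega)\subset \mathrm{Sym}^NE$ is the set of admissible solutions with twist $\omega$. It is invariant under translations.

The word {\it generic} refers to a non-empty Zariski open subset, depending on $N$, of the irreducible variety of triples $(E,\Delta_1,\Delta_2)$. Whenever we consider the Bethe locus we assume that
\begin{equation}\label{tors}
k\Delta_a\ne0\ \text{ in } E,\qquad 1\le k\le N,\quad a=1,2,3.
\end{equation}

Write a partition as $\lambda=(m_1^{k_1},\dots,m_g^{k_g})$, where $m_1>\dots>m_g$ are its distinct parts and $k_i\ge1$ are their multiplicities. Let $A_g(n)$ be the sum of $k_1\cdots k_g$ over all partitions of $n$ with exactly $g$ distinct parts. These are MacMahon's generalised divisor sums \cite{Mac,AR}:
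\[
1+\sum_{g,n\ge1}A_g(n)y^gq^n=\prod_{m\ge1}\Big(1+\frac{y\,q^m}{(1-q^m)^2}\Big).
\]

\begin{tm}\label{t-1}
Let $(E,\Delta_1,\Delta_2)$ be generic. The locus $\cB_N(\omega)$ is empty unless $\omega^N=1$. If $\omega$ has order $\ell$ and $N=\ell n$, then the irreducible components of $\cB_N(\omega)$ are pairwise disjoint, and exactly $A_g(n)$ of them have dimension $g$. Each component of dimension $g$ is the bijective image of a dense Zariski open subset of the Jacobian of a smooth curve of genus $g$.
\end{tm}

For example, let $N=2$. The elliptic function $S$ has degree three. It takes the value $1$ at the three non-zero half-periods, and the value $-1$ at $0$ and at one more pair $\pm x$. This agrees with $A_1(2)=3$ and $A_1(1)=1$.

To write \eqref{BAE} in matrix form put $\ep_1=-\Delta_1$ and $\ep_2=\Delta_2$, so that $\Delta_3=\ep_1-\ep_2$. Let
\[
Q(x)=\prod_{j=1}^N\theta(x-x_j),\qquad
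u(x)=\frac{Q(x)Q(x+\ep_1+\ep_2)}{Q(x+\ep_1)Q(x+\ep_2)},\qquad
\Phi(x,z)=\frac{\theta'(0)\theta(x+z)}{\theta(x)\theta(z)}.
\]
For an admissible configuration the elliptic function $u$ has simple poles at $x_i-\ep_1$ and $x_i-\ep_2$, with the non-zero residues
\[
r_i=\frac{Q(x_i-\ep_1)Q(x_i+\ep_2)}{Q'(x_i)Q(x_i-\ep_1+\ep_2)},\qquad
r'_i=\frac{Q(x_i-\ep_2)Q(x_i+\ep_1)}{Q'(x_i)Q(x_i+\ep_1-\ep_2)}.
\]
Note that $R_i=-r_i/r_i'$. Define
\begin{equation}\label{LM}
L_{ij}(z)=r_i\,\Phi(x_i-x_j-\ep_1,z),\qquad M_{ij}(z)=r_i'\,\Phi(x_i-x_j-\ep_2,z).
\end{equation}
The following analogue of Perelomov's relation is a stationary form of the Lax equation of \cite{NRK,KLWZ}.

\begin{pr}\label{p-2}
For an admissible configuration, the equations \eqref{BAE} are equivalent to
\[
LM=\omega ML.
\]
\end{pr}

\begin{proof}
Fix $z$ outside the lattice. We identify a vector $c\in\C^N$ with the function $\psi(x)=\sum_jc_j\Phi(x-x_j,z)$. These are all the functions which have at most simple poles at the $x_j$, no other poles, and satisfy
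\[
\psi(x+1)=\psi(x),\qquad \psi(x+\tau)=e^{-2\pi\ii z}\psi(x).
\]
Indeed, an entire function with these multipliers is zero. In this notation
\[
(Lc)_i=r_i\psi(x_i-\ep_1),\qquad (Mc)_i=r_i'\psi(x_i-\ep_2).
\]
Thus $L(z)$ is invertible unless $z=N\ep_1$ in $E$, and the kernel of $L(N\ep_1)$ is spanned by $Q(x+\ep_1)/Q(x)$. The same holds for $M$ with $\ep_2$.

Comparing residues we get
\[
u(x)\psi(x)=(L\psi)(x+\ep_1)+(M\psi)(x+\ep_2).
\]
Since $Q\psi$ is entire, the left side vanishes at $x=x_i-\ep_1-\ep_2$. This gives $(MLc)_i/r_i'+(LMc)_i/r_i=0$, that is, $LM=\mathrm{diag}(R_1,\dots,R_N)ML$.
\end{proof}

Taking determinants we obtain $\omega^N=1$. From now on $\omega$ has order $\ell$, and
\[
N=\ell n,\qquad \eta_1=\ell\ep_1,\qquad \eta_2=\ell\ep_2 .
\]

\section{The Bethe locus and Jacobians}

Let $\cL_x$ be the line bundle of degree zero on $E$ whose sections satisfy $s(z+1)=s(z)$ and $s(z+\tau)=e^{2\pi\ii x}s(z)$. It is trivial only when $x=0$ in $E$. Otherwise $\Phi(-x,z)$ is, up to a factor, its only section with at most a simple pole at $0$ and no other poles. This section vanishes at $z=x$.

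By a {\it trisecant cover} of degree $n$ for $(E,\eta_1,\eta_2)$ we mean a smooth connected projective curve $\Gamma$ with points $P_0,P_1,P_2$ and a map $f\colon\Gamma\to E$ of degree $n$ such that
\begin{equation}\label{tri}
f(P_0)=0,\qquad \cO(P_a-P_0)\cong f^*\cL_{\eta_a},\quad a=1,2.
\end{equation}
Let $W_a$ be a meromorphic section of $f^*\cL_{\eta_a}$ with divisor $P_a-P_0$. We call the cover {\it embedded} if $f$ and $(1:W_1:W_2)$ define a closed embedding of $\Gamma$ into the bundle of lines in $\cO\oplus\cL_{\eta_1}\oplus\cL_{\eta_2}$.

Taking the norm of $W_a$ we see that $f(P_a)=n\eta_a$. By \eqref{tors} the three marked points therefore lie in different fibres. Since $W_1$ has a single simple pole, $(f,W_1)$ maps $\Gamma$ birationally onto a curve in the ruled surface of $\cO\oplus\cL_{\eta_1}$. This curve is numerically equivalent to $n$ sections of square zero plus one fibre. By adjunction its arithmetic genus is $n$, so the genus of $\Gamma$ satisfies $1\le g\le n$. An automorphism of the marked cover multiplies $W_1$ by a constant, which equals $1$ by evaluation at $P_2$. Hence there are no non-trivial automorphisms.

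Let $\kappa\colon C\to\Gamma$ be the smooth cyclic cover $w^\ell=W_1$, where $w$ takes values in $\cL_{\ep_1}$, and put $\tilde f=f\kappa$. It is totally ramified at the points $\tilde P_0,\tilde P_1$ over $P_0,P_1$, and unramified elsewhere. Let $\rho$ be its deck transformation with $\rho^*w=\omega^{-1}w$. Choose a point $\tilde P_2$ over $P_2$. The pair $(C,\tilde P_2)$ is determined by the cover up to a unique isomorphism. We define
\begin{equation}\label{fixed}
\cJ_\Gamma=\{\cF\in\mathrm{Pic}\,C:\ \chi(\cF)=0,\ \ \rho^*\cF\cong\cF\otimes\cT\},\qquad
\cT=\tilde f^*\cL_{\ep_2}(\tilde P_0-\tilde P_2).
\end{equation}
This is the fixed point set mentioned in the Introduction. For $\omega=1$ it is $\mathrm{Pic}^{g-1}\Gamma$.

We recall a standard consequence of Atiyah's classification \cite{At}. Let $V$ be a bundle of rank $N$ and degree zero on $E$, with $H^0(V\otimes\cL_x)=0$ for some $x$. Then $V$ is semistable, and its Jordan--H\"older factors are $\cL_{-x_1},\dots,\cL_{-x_N}$, where $\sum x_j$ is the determinantal divisor on which $H^0(V\otimes\cL_x)\ne0$. If the $x_j$ are distinct, then $V$ is the direct sum of these factors. For $V=\tilde f_*\cF$ this divisor is the pull-back of the theta divisor of $C$ under $x\mapsto\cF\otimes\tilde f^*\cL_x$.

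Let $\cJ_\Gamma^\circ$ be the set of $\cF\in\cJ_\Gamma$ such that
\begin{equation}\label{split}
\tilde f_*\cF\cong\bigoplus_{j=1}^N\cL_{-x_j},\qquad x_i-x_j\notin\{0,\ep_2\}\quad\text{for } i\ne j.
\end{equation}
By the above it is Zariski open, and $\cF\mapsto\{x_j\}$ is a morphism on it.

\begin{tm}\label{t-3}
Suppose that there are finitely many trisecant covers of degree $n$ for $(E,\eta_1,\eta_2)$, and that all of them are embedded. Then $\cF\mapsto\{x_j\}$ is a bijection
\[
\bigsqcup_\Gamma\cJ^\circ_\Gamma\longrightarrow\cB_N(\omega),
\]
and the image of each $\cJ_\Gamma^\circ$ is open and closed.
\end{tm}

We need three propositions. Let $V=\bigoplus\cL_{-x_j}$. An {\it $\omega$-pair} on $V$ is a pair of generically invertible meromorphic maps $L\colon V\to V\otimes\cL_{\ep_1}$ and $M\colon V\to V\otimes\cL_{\ep_2}$ such that
\begin{itemize}
\item[(I)] their only pole is a simple pole at $z=0$, where the residues are proportional matrices of rank one;
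\item[(II)] $LM=\omega ML$.
\end{itemize}
At a point of $\cB_N(\omega)$ we have $r_i=-\omega r_i'$, so the matrices \eqref{LM} form an $\omega$-pair.

\begin{pr}\label{p-4}
Suppose that $x_i-x_j\notin\{0,\ep_2\}$ for $i\neq j$, and that $V$ carries an $\omega$-pair. Then $\{x_j\}\in\cB_N(\omega)$. The pair coincides with \eqref{LM} up to an automorphism of $V$ and constant factors in $L$ and $M$.
\end{pr}

\begin{proof}
Write the residue of $M$ as $(b_id_j)$. Each entry of $M$ is a section of a non-trivial line bundle, so $M_{ij}=b_id_j\Phi(x_i-x_j-\ep_2,z)$. Invertibility forces all $b_i,d_j$ to be non-zero. After a diagonal conjugation we have $d_j=1$.

Now every entry of $L$ has exactly one simple pole, so it cannot be a section of a trivial bundle. Hence $x_i-x_j\ne\ep_1$, and after rescaling $L_{ij}=b_i\Phi(x_i-x_j-\ep_1,z)$.

Put $z=N\ep_1$. As in Proposition \ref{p-2}, the kernel of $L$ is spanned by $\psi=Q(x+\ep_1)/Q(x)$, while $M$ is invertible by \eqref{tors}. Relation (II) gives $M\psi=\mu\psi$ with $\mu\ne0$. Taking the residue at $x_i$ we find
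\[
b_i\,\frac{Q(x_i+\ep_1-\ep_2)}{Q(x_i-\ep_2)}=\mu\,\frac{Q(x_i+\ep_1)}{Q'(x_i)}.
\]
The right side is non-zero, so $Q(x_i+\Delta_3)\ne0$ and the configuration is admissible. The same equation says that $b_i=\mu r_i'$. Exchanging the roles of $L$ and $M$ shows that $(b_i)$ is also proportional to $(r_i)$. It remains to apply Proposition \ref{p-2}.
\end{proof}

\begin{pr}\label{p-5}
The spectral curve $\det(w-L(z))=0$ of an $\omega$-pair is reduced and irreducible. Its normalisation is the curve $C$ of a trisecant cover $\Gamma$ of degree $n$, with $W_1=L^\ell$ and $W_2=M^\ell$.
\end{pr}

\begin{proof}
By (I) every minor of $L$ has at most a simple pole at $0$. Hence the eigenvalues satisfy
\begin{equation}\label{mahler}
\prod_{k=1}^N\max(1,|w_k(z)|)=O(|z|^{-1}),\qquad z\to0.
\end{equation}
This means that the polar divisor of $w$ has total degree at most one on the normalised components of the spectral curve, counted with their multiplicities.

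On a component of degree $k$ over $E$, the eigenvalue $w$ is a non-zero meromorphic section of the pull-back of $\cL_{\ep_1}$. This pull-back has degree zero and is non-trivial, since its norm is $\cL_{k\ep_1}$. So $w$ has a pole on every component. Therefore the curve is reduced and irreducible. On its normalisation $C$ the divisor of $w$ has the form $\tilde P_1-\tilde P_0$, with $\tilde P_0$ over $0$.

By (II) the curve $C$ has an automorphism $\rho$ of order $\ell$ over $E$ with $\rho^*w=\omega^{-1}w$. It fixes $\tilde P_0$ and $\tilde P_1$. On $\Gamma=C/\rho$ the section $W_1=w^\ell$ thus has divisor $P_1-P_0$.

The meromorphic endomorphisms of $V$ commuting with $L$ form the function field $\C(C)$, and $Mh=(\rho^*h)M$ for $h\in\C(C)$. So those commuting with both $L$ and $M$ form $\C(\Gamma)$. This description of $\Gamma$ is symmetric in $L$ and $M$. Applying the preceding argument to $M$, we find that $W_2=M^\ell$ is a section of $f^*\cL_{\eta_2}$ with divisor $P_2-P_0'$, where $f(P_0')=0$.

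Finally, trivialise the line bundles near $z=0$. For a constant $c\neq 0$ the $q$-binomial theorem gives $(L+cM)^\ell=W_1+c^\ell W_2$. The residue of $L+cM$ has rank at most one, so its eigenvalues also satisfy \eqref{mahler}. Each of the $n$ values of $W_1+c^\ell W_2$ over $z$ occurs $\ell$ times as an eigenvalue of $(L+cM)^\ell$. Hence this function has at most one pole over $0$, and $P_0'=P_0$.
\end{proof}

\begin{pr}\label{p-6}
The set $\cJ_\Gamma$ is a principal homogeneous space over $\Jac\Gamma$.
\end{pr}

\begin{proof}
Let $D$ be a divisor representing $\cT$. Its norm to $\Gamma$ is principal by \eqref{tri}. By Tsen's theorem every function on $\Gamma$ is a norm from $C$, so we may assume that the norm of $D$ is zero. Then $D=\rho^*D'-D'$ for some divisor $D'$. Adding a multiple of $\tilde P_0$ to $D'$ adjusts its degree, so $\cJ_\Gamma$ is non-empty.

Two elements of $\cJ_\Gamma$ differ by a $\rho$-invariant line bundle of degree zero. Since the group is cyclic, such a bundle can be linearised, and so it is represented by an invariant divisor $\kappa^*D''+a\tilde P_0+b\tilde P_1$. As $\cO(\tilde P_1-\tilde P_0)$ is a pull-back from $\Gamma$, we can take $b=0$. Degree zero then forces $\ell\mid a$. Thus the invariant bundles of degree zero are exactly the pull-backs.

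If $\kappa^*D''$ is the divisor of $h$, then $\rho^*h$ is a constant multiple of $h$. The constant is $1$, because the order of $h$ at $\tilde P_0$ is divisible by $\ell$. Hence $\kappa^*$ is injective on $\Jac\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-3}]
Let $\cF\in\cJ^\circ_\Gamma$, and let $V'\subset V\subset V''$ be the direct images of $\cF(-\tilde P_0)\subset\cF\subset\cF(\tilde P_0)$. Define $L$ as multiplication by $w$. By \eqref{fixed} there is a map
\begin{equation}\label{semi}
\rho^*\cF(-\tilde P_0)\longrightarrow\cF\otimes\tilde f^*\cL_{\ep_2}
\end{equation}
vanishing only at $\tilde P_2$. Define $M$ as $\rho^*$ followed by this map. Then (II) holds.

In local trivialisations of the $\cL_{\ep_a}$, both $L$ and $M$ send $V'$ to $V$ and $V$ to $V''$. Their residues therefore factor through maps between the one-dimensional spaces $V/V'$ and $V''/V$. The residues are non-zero, since the determinants are sections of the non-trivial bundles $\cL_{N\ep_a}$ and must have poles. So (I) holds, and $\{x_j\}\in\cB_N(\omega)$ by Proposition \ref{p-4}.

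By the same proposition $\{x_j\}$ determines $(V,L,M)$ up to isomorphism and scaling. These data determine $\Gamma$, $(C,\tilde P_2)$ and $\cF$. Hence our map is injective.

Conversely, take a point of $\cB_N(\omega)$, its pair \eqref{LM}, and the cover given by Proposition \ref{p-5}. We claim that $V$ is a module over $\tilde f_*\cO_C$. Since the cover is embedded, this algebra is locally generated over $\cO_E$ by $w,W_1,W_2$ away from $z=0$. There all three preserve $V$.

Near $z=0$ it is generated by $w^{-1},W_1^{-1},W_2/W_1$. Let $V'\subset V$ consist of the sections whose value at $0$ lies in the common kernel of the residues. Both $L$ and $M$ send $V'$ to $V$. Since $\det L$ has a pole, $L\colon V'\to V$ is an isomorphism at $0$. Thus $L^{-1}$ and $ML^{-1}$ preserve $V$, and so does $W_2/W_1=\pm(ML^{-1})^\ell$. This proves the claim.

It follows that $V=\tilde f_*\cF$ for a line bundle $\cF$ with $\chi(\cF)=\deg V=0$, and that $V'=\tilde f_*\cF(-\tilde P_0)$. The matrix $M$ gives a non-zero map \eqref{semi}. It has exactly one zero, for reasons of degree. Since $M^\ell=W_2$, this zero lies over $P_2$, and we take it as $\tilde P_2$. Then $\cF\in\cJ_\Gamma^\circ$, which proves surjectivity.

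Lastly, scale $L$ so that $\det L$ has residue $1$ at $0$. Locally on $\cB_N(\omega)$ this can be done continuously. As there are finitely many covers, the characteristic polynomial of $L$ then takes finitely many values, so it is locally constant. It determines $(\Gamma,f,P_0,P_1)$, and $P_2$ is determined by \eqref{tri} because $g\ge1$. Hence the cover is locally constant on $\cB_N(\omega)$.
\end{proof}

\section{Trisecant covers and partitions}

\begin{tm}\label{t-7}
For generic $(E,\eta_1,\eta_2)$ there are exactly $A_g(n)$ trisecant covers of degree $n$ and genus $g$. All of them are embedded.
\end{tm}

We first construct these covers by opening the nodes of rational curves, and then show that there are no others. Elliptic KdV solutions were obtained by deformation from the soliton limit in \cite{DS}.

Put $p=e^{2\pi\ii\tau}$, $t_a=e^{2\pi\ii\eta_a}$ and
\begin{equation}\label{cm}
c_m=\eta_2\,\frac{t_1^m-t_2^m}{1-t_2^m},\qquad m\in\Z\setminus\{0\}.
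\end{equation}
Then $c_{-m}=t_1^{-m}c_m$. At $\eta_2=0$ the function $c_m$ is regular, with value $(1-t_1^m)/(2\pi\ii m)$. Let $\Omega$ be a small ball in the $(\eta_1,\eta_2)$-space, centred at a point with $\eta_2=0$ and $t_1$ transcendental. On $\Omega$ the points $c_m$ with $0<|m|\le n$ are distinct, and different from $0$ and $\eta_2$.

Fix a partition $\lambda=(m_1^{k_1},\dots,m_g^{k_g})$ of $n$. On the sphere with coordinate $\xi$ mark $P_0=0$, $P_1=\infty$ and $P_2=\eta_2$. Take $\alpha_i$ near $c_{-m_i}$, $\beta_i$ near $c_{m_i}$, and $s_i$ small. Let $\Gamma(\alpha,\beta,s)$ be the curve obtained by the plumbing
\[
(\xi-\alpha_i)(\xi'-\beta_i)=s_i,\qquad i=1,\dots,g.
\]
For fixed $\eta_2\ne0$ the parameters $(\alpha,\beta,s)$ are local coordinates on $\overline{\mathcal M}_{g,3}$.

Let the cycle $\mathsf a_i$ encircle $\alpha_i$, and let $\mathsf b_i$ run from $\beta_i$ to $\alpha_i$ and close up through the neck. Let $v_i$ be the normalised holomorphic differentials and $B$ the period matrix. We use the following standard facts \cite[Ch.~III]{Fay}. Away from the necks the $v_i$ are holomorphic in $(\alpha,\beta,s)$, and
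\[
2\pi\ii\,v_i\big|_{s=0}=\frac{d\xi}{\xi-\alpha_i}-\frac{d\xi}{\xi-\beta_i}.
\]
The functions $e^{2\pi\ii B_{ii}}/s_i$ and $e^{2\pi\ii B_{ij}}$, $i\ne j$, are holomorphic and non-zero near $s=0$.

Consider the equations
\begin{equation}\label{per}
\exp\Big(2\pi\ii\int_{P_0}^{P_a}v_i\Big)=t_a^{m_i}\quad(a=1,2),\qquad
\exp\Big(2\pi\ii\sum_jB_{ij}k_j\Big)=p^{m_i}.
\end{equation}

\begin{pr}\label{p-8}
If $\Omega$ is small and $T$ is large, the solutions of \eqref{per} near $(c_{-m_i},c_{m_i},0)$ form $k_1\cdots k_g$ families, which extend holomorphically to all of $\Omega\times\{\im\tau>T\}$. They define trisecant covers of degree $n$ and genus $g$. For fixed $\eta_1$ and $\eta_2\ne0$ and small $p$, the marked curves obtained in this way from all partitions of $n$ are pairwise non-isomorphic.
\end{pr}

\begin{proof}
Write the three left sides in \eqref{per} as $F_i$, $1+\eta_2G_i$ and $H_i^{k_i}$. Here $F_i,G_i,H_i$ are holomorphic, also at $\eta_2=0$, and $H_i/s_i$ is holomorphic and non-zero. At $s=0$ we have
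\[
F_i=\frac{\beta_i}{\alpha_i},\qquad G_i=\frac{1-F_i}{\beta_i-\eta_2}.
\]
Hence $(F,G,H)$ can be used as local coordinates in place of $(\alpha,\beta,s)$. The equations become
\[
F_i=t_1^{m_i},\qquad G_i=(t_2^{m_i}-1)/\eta_2,\qquad H_i^{k_i}=p^{m_i},
\]
and in this form they make sense at $\eta_2=0$. At $p=0$ their solution is $(c_{-m_i},c_{m_i},0)$. For small $p\ne0$ they have $k_1\cdots k_g$ solutions, all with $s_i\ne0$.

For such a solution the integral $f=\int_{P_0}\sum k_iv_i$ has $\mathsf a_i$-period $k_i$ and $\mathsf b_i$-period in $m_i\tau+\Z$. It defines a map to $E$ of degree
\[
k^T(\im B)k/\im\tau=\sum m_ik_i=n.
\]
By the reciprocity law, the first equations in \eqref{per} say that there is a multivalued function with divisor $P_a-P_0$ and multipliers $1$ along $\mathsf a_i$ and $t_a^{m_i}$ along $\mathsf b_i$. This is condition \eqref{tri}.

Different sets $\{m_i\}$ give different limit points in $\overline{\mathcal M}_{g,3}$. For a fixed set, the marked curve determines $(\alpha,\beta,s)$, and then $k$ is determined by $(\im B)k=(\im\tau)m$.
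\end{proof}

Let $K$ be the algebraically closed field of convergent Puiseux series in $p$. The Tate curve $\C^\times/p^{\Z}$ with two constant points $t_1,t_2$ is defined over $K$.

\begin{pr}\label{p-9}
Fix $(\eta_1,\eta_2)\in\Omega$ with $t_1,t_2$ algebraically independent over $\mathbb Q$. Then every trisecant cover of degree $n$ of the Tate curve over $K$ is embedded and, for small $p$, belongs to one of the families of Proposition \ref{p-8}.
\end{pr}

\begin{proof}
The cover gives a family over a punctured disc with coordinate $h$, where $p=h^e$. Normalise $W_1(P_2)=W_2(P_1)=1$, using the trivialisations at $z=n\eta_a$.

The Tate family, including its nodal fibre, is the quotient of a family $\widehat{\mathcal E}$ by a free action of $\Z$. The bundles $\cL_{\eta_a}$ extend to it as the flat bundles with monodromy $t_a$. By semistable reduction, after enlarging $e$, our family extends to a smooth surface $\cX$ mapping to the $\PP^2$-bundle of $\cO\oplus\cL_{\eta_1}\oplus\cL_{\eta_2}$. Its special fibre $X$ is reduced and nodal, with smooth components.

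Let $\widehat\cX\to\cX$ be the induced $\Z$-cover, with generator $\gamma$ and special fibre $\widehat X$. On it we have the meromorphic function $\zeta=e^{2\pi\ii z}$ and the holomorphic map $\Psi=(1:W_1:W_2)$ to $\PP^2$. They satisfy
\[
\zeta\circ\gamma=p\,\zeta,\qquad \Psi\circ\gamma=\mathrm{diag}(1,t_1,t_2)\circ\Psi .
\]
The order of $\zeta$ along a component of $\widehat X$ increases by $e$ under $\gamma$. So $\Z$ permutes the components freely, and each of them is compact.

\smallskip
{\it Step 1: the limit of $\Psi$.} The bundle $\Psi^*\cO(1)$ descends to $\cX$ and has degree one on the fibres. Hence there is exactly one orbit $Y_j=\gamma^jY_0$ of components not contracted by $\Psi$, and $\Psi$ maps $Y_j$ isomorphically onto a line $l_j$.

Call a connected component of a fibre of $\Psi|_{\widehat X}$ a {\it block}; it may be a single point. Since $X$ is connected, every block meets some $Y_j$. In particular, by our normalisation each of the points $(1:1:0)$ and $(1:0:1)$ lies on one of the lines $l_j$. It follows that $l_0$ passes through no vertex of the coordinate triangle. After multiplying the $W_a$ by constants, we can choose a coordinate $\xi$ on $Y_0$ with
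\[
W_1=1/\xi,\qquad W_2=1-\eta_2/\xi .
\]
Then $l_0$ meets $l_{-m}$ at the point $\xi=c_m$. By algebraic independence all the $c_m$ are distinct, and different from $0,\infty,\eta_2$. So no three of the lines are concurrent, and every block meets $\bigcup Y_j$ in one or two points.

Every block is compact. Otherwise its image would be fixed by a non-zero power of $\mathrm{diag}(1,t_1,t_2)$, and so would be a vertex of the triangle.

\smallskip
{\it Step 2: the blocks carry no genus.} Let $Z$ be a block. Since it is compact, it has a neighbourhood $\cU$ which is mapped properly by $(\Psi,h)$ to the product of a small ball and a small disc. We choose $\cU$ so that its special fibre consists of $Z$ and one or two discs in the $Y_j$. The fibres $\cU_h$ are smoothings of this connected curve, so they are connected.

The direct image of $\cU$ is a divisor. By the projection formula, its fibre at $h=0$ is one line or two transversal lines, with multiplicity one. In the first case the nearby fibres are smooth discs. In the second case they are $\{yy'=\delta(h)\}$ in suitable coordinates, by the Morse lemma with parameters.

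These fibres are reduced, so $\cU_h$ is their normalisation. As $\cU_h$ is connected, $\delta(h)\ne0$ for small $h\ne0$. Thus $\Psi$ embeds $\cU_h$, and $\cU_h$ is a disc or an annulus according as $Z$ meets $\bigcup Y_j$ once or twice.

It follows that all blocks have arithmetic genus zero. The stable limit of the marked curves is therefore the sphere with marked points $0,\infty,\eta_2$, in which $c_{m_i}$ is glued to $c_{-m_i}$ for some distinct positive integers $m_1,\dots,m_g$.

\smallskip
{\it Step 3: the periods.} For small $h$ our curve is now a plumbing $\Gamma(\alpha,\beta,s)$ of this limit. The cycles $\mathsf a_i$ lift to closed loops in $\widehat\cX$, while the endpoints of a lift of $\mathsf b_i$ differ by $\gamma^{m_i}$. Hence $f^*dz=\sum k_iv_i$ with constant integers $k_i$, and its $\mathsf b_i$-period lies in $m_i\tau+\Z$. Together with \eqref{tri} this gives \eqref{per}, and $\sum m_ik_i=n$ as before.

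As $h\to0$, both $\im B_{ii}$ and $\im\tau$ tend to $+\infty$, while the other entries of $\im B$ stay bounded. So $k_i>0$. Thus $(m_i^{k_i})$ is a partition of $n$, and the cover belongs to one of its families.

\smallskip
{\it Step 4: the cover is embedded.} By Step 2 and compactness of $X$, the map $\Psi$ is an immersion on $\widehat\cX_h$ for small $h\ne0$. Suppose that along a sequence $h\to0$ there are two distinct points of $\widehat\cX_h$ with the same values of $\zeta$ and $\Psi$. Applying powers of $\gamma$ and using the properness of $\widehat\cX\to\widehat{\mathcal E}$, we may assume that both points converge.

The limits lie in blocks $Z,Z'$ with the same image, and $Z\ne Z'$ by Step 2. This image must be a point $l_i\cap l_j$ with $i\neq j$, where $Z$ meets only $Y_i$ and $Z'$ meets only $Y_j$. The corresponding fibres $\cU_h,\cU'_h$ are discs, on which $\zeta$ has no zeros or poles.

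Let $o_i,o_j$ be the orders of $\zeta$ along $Y_i,Y_j$. On the boundaries of the two discs we have $|\zeta|\asymp|h|^{o_i}$ and $|\zeta|\asymp|h|^{o_j}$. By the maximum principle the same estimates hold inside. Since $o_j-o_i=(j-i)e\ne0$, the values of $\zeta$ cannot agree for small $h$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-7}]
Since $g\le n$, the trisecant covers of degree $n$ form a family of finite type over the variety of parameters. Indeed, \eqref{tri} is a closed condition on the moduli space of maps from smooth pointed curves. So the number of covers of genus $g$, possibly infinite, is constant on the geometric fibres over a Zariski open set. The same holds for the number of embedded covers.

Choose a point of this open set with $(\eta_1,\eta_2)\in\Omega$ and $t_1,t_2$ algebraically independent. The Tate curve with these $t_1,t_2$ is then a $K$-point of the open set. By Proposition \ref{p-9}, the generic number of covers is at most $A_g(n)$, and all are embedded. By Proposition \ref{p-8} it is at least $A_g(n)$.
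\end{proof}

We still have to show that every cover gives admissible solutions. For this we use the limit $\eta_2\to0$, in which the roots form strings of length $\ell$.

\begin{pr}\label{p-10}
Put $\ep_a=\eta_a/\ell$. Take a point of $\Omega\times\{\im\tau>T\}$ at which $\eta_2=0$ and $\ep_1$ is not a torsion point. Then for all nearby parameters with $\eta_2\ne0$, every cover from Proposition \ref{p-8} has $\cJ_\Gamma^\circ\ne\emptyset$.
\end{pr}

\begin{proof}
The curves $\Gamma$ and $C$ are smooth at the chosen point and vary holomorphically near it. At that point take a general $\cG\in\mathrm{Pic}^{g-1}\Gamma$. By Kleiman's transversality theorem, the curve $y\mapsto\cG\otimes f^*\cL_y$ meets the theta divisor $\Theta$ transversally. So $f_*\cG=\bigoplus_{i=1}^n\cL_{-y_i}$ with distinct $y_i$.

For $0<j<\ell$ the bundle $f^*\cL_{j\ep_1}$ is non-trivial. The intersection of $\Theta$ with its translate by this bundle is therefore empty or of codimension two, and our general curve misses it. Thus the $N$ points $y_i+j\ep_1$, $0\le j<\ell$, are distinct.

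The bundle $\cF_0=\kappa^*\cG((\ell-1)\tilde P_0)$ is $\rho$-invariant. Using the basis $1,w,\dots,w^{\ell-1}$ we get
\[
\tilde f_*\cF_0\cong\bigoplus_{j=0}^{\ell-1}f_*\cG\otimes\cL_{-j\ep_1}=\bigoplus_{i,j}\cL_{-y_i-j\ep_1}.
\]
Extend $\cG$, and hence $\cF_0$, holomorphically to nearby parameters.

As the parameters approach the chosen point, $\tilde P_2\to\tilde P_0$ and $\ep_2\to0$. So $\cT=\exp\nu$ with $\nu\in H^1(C,\cO)$ tending to zero. Since the norm of $\cT$ is trivial, $\sum_{j=0}^{\ell-1}(\rho^*)^j\nu$ is a lattice vector. Being small, it vanishes. Hence $\nu=\rho^*\nu'-\nu'$ with $\nu'\to0$.

The bundle $\cF=\cF_0\otimes\exp\nu'$ belongs to $\cJ_\Gamma$. Its points $x_1,\dots,x_N$ are close to the distinct points $y_i+j\ep_1$. Since $\ep_2$ is small, \eqref{split} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-1}]
For generic parameters Theorems \ref{t-3} and \ref{t-7} apply to every divisor $\ell$ of $N$. Together with Proposition \ref{p-6}, they show that the components of $\cB_N(\omega)$ are the disjoint images of the non-empty sets $\cJ_\Gamma^\circ$. The dimension of such a component is the genus of $\Gamma$.

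The number of components of dimension $g$ is constant on a Zariski open set of parameters, and we must show that it equals $A_g(n)$. The families of Proposition \ref{p-8} give distinct holomorphic maps to $\mathcal M_{g,3}$ from the connected domain where $\eta_2\ne0$. So they are pairwise non-isomorphic on a dense open subset. We can choose in this subset a generic point to which Proposition \ref{p-10} applies. At that point all $A_g(n)$ covers contribute.
\end{proof}

\section{Spectrum of the Lax matrix and the Ardehali--Hong--Liu conjecture}

Near $p=0$, Proposition \ref{p-8} attaches a partition of $n$ to each component. As for the harmonic locus \cite{FV}, this partition can be recovered from a solution by computing a spectrum, with one eigenvalue for each box.

\begin{pr}\label{p-11}
Let $t_1,t_2$ be as in Proposition \ref{p-9}, and take solutions whose covers belong to a family with partition $\lambda=(\lambda_1,\lambda_2,\dots)$. As $\im\tau\to\infty$, the eigenvalues of $L(\tau/2)^\ell$ converge, after a common rescaling, to the numbers
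\[
t_1^{\,j}\,\frac{1-t_2^{\lambda_i}}{t_1^{\lambda_i}-t_2^{\lambda_i}},\qquad (i,j)\in\lambda,
\]
each taken $\ell$ times.
\end{pr}

\begin{proof}
The eigenvalues are the values of $W_1$ at the $n$ points of the $\Z$-cover of $\Gamma$ where $\zeta=e^{\pi\ii\tau}$, each taken $\ell$ times. This cover consists of copies $Y_j$ of the sphere with small discs removed, joined by necks. On $Y_j$ we have $|\zeta|\asymp|p|^j$ and $W_1\to t_1^j/\xi$.

A part $m$ of multiplicity $k$ gives a neck from $Y_{j-m}$ to $Y_j$ for each $j$. The winding number of $\zeta$ around this neck is $k$. By the argument principle, $\zeta$ takes the value $e^{\pi\ii\tau}$ exactly $k$ times on the neck if $1\le j\le m$. This accounts for all $n$ points. Since the removed discs can be taken arbitrarily small, the maximum principle shows that $W_1\to t_1^j/c_m$ at these points. It remains to use \eqref{cm}.
\end{proof}

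Thus the limiting spectrum consists of geometric progressions with ratio $t_1$, and their lengths are the rows of $\lambda$.

\begin{cor}\label{c-12}
For generic parameters, consider the admissible solutions of \eqref{BAE} modulo permutations and common translations.
\begin{enumerate}
\item There is a component of dimension $d$ if and only if $N\ge(d+1)(d+2)/2$. In particular, the Ardehali--Hong--Liu conjecture holds.
\item The isolated solutions with $\omega=1$ are exactly the Hong--Liu solutions.
\item The total number of isolated solutions is $N$ times the number of divisors of $N$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{t-1} the number of components of dimension $d$ is
\[
\sum_{\ell\mid N}\varphi(\ell)A_{d+1}(N/\ell),
\]
where $\varphi$ is Euler's function. We have $A_g(n)>0$ precisely when $n\ge g(g+1)/2$, which gives (1).

The cosets of a subgroup of order $N$ form a closed curve in $\cB_N(1)$. To see that it is a component, note that every isogeny $f\colon\Gamma\to E$ of degree $N$ is a trisecant cover in a unique way. For such a cover, $f_*\cF$ is the sum of the $\cL_{-x}$ over a coset of the kernel of the dual isogeny. This accounts for all $A_1(N)=\sigma(N)$ components of genus one and proves (2).

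Part (3) is the identity $\sum_{\ell\mid N}\varphi(\ell)\sigma(N/\ell)=N\sum_{\ell\mid N}1$.
\end{proof}

For small $N$ the numbers of components, summed over all twists, are as follows.
\[
\begin{array}{c|ccccc}
N&2&3&4&5&6\\\hline
d=0&4&6&12&10&24\\
d=1&0&1&3&9&16\\
d=2&0&0&0&0&1
\end{array}
\]

For $\omega=1$ our labels agree with the semiclassical description of the $\mathcal N=1^*$ vacua \cite{DW,Dorey}. There a partition $(m_1^{k_1},\dots,m_g^{k_g})$ of $N$ breaks the gauge group to $S(\prod U(k_i))$, and gives $k_1\cdots k_g$ vacua with $g-1$ massless photons. Here the same partition gives $k_1\cdots k_g$ components of dimension $g-1$ modulo translations. In this sense the correspondence proposed in \cite{AHL} holds for the trivial twist. A twist of order $\ell$ reproduces the vacua for $SU(N/\ell)$ instead.

\section{Concluding remarks}

We have not determined the exceptional set of parameters in Theorem \ref{t-1}. For special parameters one should expect singular spectral curves, and components that meet. We have also not considered non-admissible solutions, or the scheme structure of the Bethe locus.

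The contribution of the continuous components to the index remains to be computed. Theorem \ref{t-3} gives coordinates for this problem, since it presents the roots on each component as the zeros of a Riemann theta function restricted to an elliptic curve.

It is natural to ask whether the method extends to the $\mathcal N=2$ elliptic models of \cite{AGMZ,ISG} and to other toric quivers. The line $l_0$ in the proof of Proposition \ref{p-9} is the mirror curve of $\C^3$, which suggests replacing it by the mirror curve of the corresponding toric threefold.

\end{document}
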